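\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\setlength{\parskip}{3pt plus 5pt minus 0pt}

\title{A Short Proof of the Geometric Von Neumann Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Whyte's theorem that a non-amenable space can be partitioned into uniformly Lipschitz embedded regular trees. The trees are grown by attaching leaves, so no cycle ever has to be removed. The only tools are the finite marriage theorem and compactness. We also give a short proof of Whyte's criterion for a quasi-isometry to be near a bilipschitz map, and show that in a finitely generated group the trees can be chosen undistorted.
\end{abstract}

A group with a free subgroup of rank two is non-amenable. The converse, known as the Von Neumann conjecture, was disproved by Olshanskii [O]. Whyte [W] found that it becomes true when the cosets of a free subgroup are replaced by arbitrary regular trees with short edges:

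{\bf Theorem 1} (Whyte) {\em Let $k\geq 3$. A uniformly discrete space $X$ of bounded geometry is non-amenable iff, for some $r$, there is a $k$-valent forest with vertex set $X$ whose edges all have length at most $r$.}

Equivalently, $X$ is partitioned into images of the $k$-valent tree under $r$-Lipschitz injections. This is the geometric Von Neumann conjecture, stated in Section 4 of the preprint of [W] with $k=3$ and in Theorem 6.2 of the published version with $k=4$.

Whyte builds a bijection $X\times\{0,1\}\to X$ from the infinite marriage theorem and the Schroeder-Bernstein theorem. He then locates the cycles of the resulting graph, cuts them, and restores the valences with his theorem on bilipschitz maps. Marks and Unger [MU, Section 5] and Schneider [S, Theorem 2.2] also start from a perfect matching, but remove each cycle by rewiring the graph along infinite rays. Schneider's is the simplest proof we know of. In related work, Benjamini and Schramm [BS] analyze the minimal graphs with a given integer Cheeger constant, and obtain spanning forests whose trees are regular except at one vertex. Theorem A below can also be deduced from their result by discarding edges.

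We keep Whyte's first move, which is to give each point some private neighbors by the marriage theorem. The difference is that we ask for more of them than we will use. By the pigeonhole principle, any finite set then contains a point with $k$ private neighbors outside the set. We remove that point, apply induction, and put it back with new leaves attached, as in the usual degeneracy argument for coloring graphs. No perfect matching, analysis of cycles or repair of valences is needed. The whole proof consists of Lemma 1 and Section 2.

The last two sections are supplements, and Theorem 1 does not depend on them. Section 3 treats the result on which Whyte's own proof rests, replacing his estimate on flows by a linear interpolation:

{\bf Theorem 2} (Whyte) {\em A quasi-isometry $f:X\to Y$ of uniformly discrete spaces of bounded geometry is at bounded distance from a bilipschitz equivalence iff $f_*[X]=[Y]$ in $H_0^{uf}(Y)$. This always holds when $Y$ is non-amenable.}

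The introduction of [W] describes the pieces in Theorem 1 as uniformly bilipschitz equivalent to the tree. This must refer to their own path metrics, since for the metric induced from $X$ it is false in general (see Section 4). We show that the stronger reading does hold for the examples named there, finitely generated groups and nets in leaves of foliations of compact manifolds:

{\bf Theorem 3} {\em Let $X$ be uniformly discrete and non-amenable, with $|B_n(x)|\leq D^n$ for some $D$, all $x$ and all integers $n\geq1$. Then $X$ has a partition whose pieces, with the induced metric, are uniformly bilipschitz equivalent to the $4$-valent tree.}

\bigskip
{\bf 1. Definitions and Notation}

All our metric spaces are non-empty and {\em uniformly discrete}, meaning that distinct points are at least some $\epsilon>0$ apart. They also have {\em bounded geometry}, meaning that each closed ball $B_r(x)$ has at most $V_r$ points, with $V_r$ independent of $x$. We write $N_r(A)$ for the closed $r$-neighborhood of $A$, and $\partial_rA=N_r(A)-A$.

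{\bf Definition} {\em $X$ is {\em amenable} if it has non-empty finite subsets $S_i$ with $|\partial_rS_i|/|S_i|\to0$ for every $r$.}

The following amplification is standard.

{\bf Lemma 1} {\em If $X$ is non-amenable, then for every $K$ there is an $r$ such that $|N_r(A)|\geq K|A|$ for all finite $A\subset X$.}

{\bf Proof.} For some integer $i\geq1$ we have $|\partial_iA|\geq|A|/i$ for all finite $A$, since otherwise a sequence of counterexamples would make $X$ amenable. As $N_i(N_s(A))\subset N_{s+i}(A)$, it follows that $|N_{ni}(A)|\geq(1+1/i)^n|A|$ for all $n$. $\Box$

We use Hall's theorem in its original, finite form [H].

{\bf Marriage Theorem} {\em Given a finite family of finite sets, any $j$ of which have at least $j$ elements in their union, one can choose an element from each set so that no element is chosen twice.}

For a set $A$ of vertices of a graph, $N(A)$ consists of $A$ and its neighbors. A {\em spanning forest} is a subgraph which has no cycles and contains every vertex. It may have isolated vertices.

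\bigskip
{\bf 2. The Geometric Von Neumann Conjecture}

{\bf Theorem A} {\em Let $k\geq1$, and let $G$ be a locally finite graph in which $|N(A)|\geq(k+1)|A|$ for every finite set $A$ of vertices. Then $G$ has a $k$-valent spanning forest.}

{\bf Proof.} Fix a finite set $S$ of vertices. The Marriage Theorem applies to the family made of $k+1$ copies of $N(\{x\})$ for each $x\in S$. It gives pairwise disjoint sets $C(x)\subset N(\{x\})$, for $x\in S$, of $k+1$ points each.

{\bf Claim} {\em For each $A\subset S$ there is a spanning forest $F_A$ of $G$ in which every point of $A$ has valence $k$, and every edge joins some $z\in A$ to a point of $C(z)$.}

We use induction on $|A|$, taking $F_\emptyset$ to have no edges. If $A\neq\emptyset$, the sets $C(x)\cap A$ with $x\in A$ are $|A|$ disjoint subsets of $A$. So we can choose $x\in A$ with
$$|C(x)\cap A|\leq1.$$
Put $A'=A-\{x\}$. In $F_{A'}$, a vertex $y\notin A'$ can only be joined to a point $z\in A'$ with $y\in C(z)$, and there is at most one such $z$. Hence $x$ has valence $0$ or $1$, and the points of $C(x)-A$ are isolated. There are at least $k$ of these points. Join $x$ to just enough of them to bring its valence to $k$. Attaching leaves creates no cycle, and the valences in $A'$ are unchanged. This proves the claim.

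Now let $\mathcal F_S$ be the set of spanning forests of $G$ in which every point of $S$ has valence $k$. It is non-empty by the claim. It is closed in the compact space $\{0,1\}^{E(G)}$, because each cycle and each valence involves only finitely many edges. Since $\mathcal F_S\cap\mathcal F_{S'}=\mathcal F_{S\cup S'}$, some forest belongs to every $\mathcal F_S$, and this forest is $k$-valent. $\Box$

{\bf Proof of Theorem 1.} If $X$ is non-amenable, take $r$ from Lemma 1 with $K=k+1$. Apply Theorem A to the graph which joins distinct points of $X$ at distance at most $r$.

Conversely, suppose the forest exists, and let $A$ be finite. A finite forest has no more edges than vertices. So at most $|A|$ edges lie inside $A$, and therefore at least $(k-1)|A|$ edges meet $A$. These form a forest on $N_r(A)$, whence $|N_r(A)|\geq(k-1)|A|\geq2|A|$. Thus $X$ is non-amenable. $\Box$

\bigskip
{\bf 3. Bilipschitz Maps near a Quasi-isometry}

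A map is {\em coarse Lipschitz} if it increases distances at most by an affine function. A {\em quasi-isometry} $f:X\to Y$ is a coarse Lipschitz map which has a coarse Lipschitz inverse up to bounded distance. Its fibers have bounded size, and $N_R(f(X))=Y$ for some $R$. A bijection at bounded distance from $f$ is coarse Lipschitz in both directions, and so is bilipschitz by uniform discreteness.

We recall the group $H_0^{uf}(Y)$ of Block and Weinberger [BW]. A {\em $1$-chain} is a bounded function $b:Y\times Y\to\mathbb Z$ which vanishes on pairs more than some distance $l$ apart. Its boundary is
$$\partial b(y)=\sum_z\big(b(z,y)-b(y,z)\big).$$
The group $H_0^{uf}(Y)$ consists of the bounded functions $Y\to\mathbb Z$ modulo boundaries. The chain $[Y]$ is the constant $1$, and $f_*[X]$ is the function $y\mapsto|f^{-1}(y)|$. We write $c(S)=\sum_{y\in S}c(y)$.

{\bf Definition} {\em A function $c:Y\to\mathbb R$ is {\em balanced} if there are $C,l>0$ with $|c(S)|\leq C|\partial_lS|$ for all finite $S\subset Y$.}

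Balanced functions form a vector space. The boundary of a $1$-chain is balanced, even if real coefficients are allowed. Indeed, in $\partial b(S)$ the pairs inside $S$ cancel, and at most $2V_l|\partial_lS|$ non-zero terms remain. If $Y$ is non-amenable, Lemma 1 shows that every bounded function is balanced. So Theorem 2 follows from:

{\bf Theorem B} {\em For a quasi-isometry $f:X\to Y$, the following are equivalent:
\begin{enumerate}
\item $f$ is at bounded distance from a bijection.
\item $f_*[X]=[Y]$ in $H_0^{uf}(Y)$.
\item $f_*[X]-[Y]$ is balanced.
\end{enumerate}}

The point is to turn an inequality with an arbitrary constant $C$ into Hall's condition. For Euclidean space this was done by Laczkovich [L]; see also [ST]. We use a discrete form of Moser's interpolation between volume forms [M].

{\bf Lemma 2} {\em Let $\mu,\nu:Y\to[\delta,\infty)$ with $\delta>0$. If $\mu-\nu$ is balanced, there is an $s$ such that $\mu(S)\leq\nu(N_s(S))$ for all finite $S$.}

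{\bf Proof.} Let $C,l$ be the constants for $\mu-\nu$, and take an integer $n\geq C/\delta$. The functions $\mu_i=(1-\frac in)\mu+\frac in\nu$, for $0\leq i\leq n$, are all at least $\delta$. Hence
$$\mu_i(S)-\mu_{i+1}(S)=\tfrac1n(\mu-\nu)(S)\leq\delta|\partial_lS|\leq\mu_{i+1}(\partial_lS),$$
that is, $\mu_i(S)\leq\mu_{i+1}(N_l(S))$. Applying this $n$ times gives the lemma with $s=nl$. $\Box$

{\bf Proof of Theorem B.} Suppose $h$ is a bijection near $f$, and let $b$ be the indicator function of the set of pairs $(h(x),f(x))$. Then $\partial b=f_*[X]-[Y]$, so (1) implies (2). We have already seen that (2) implies (3).

Assume (3). Let each $x\in X$ spread a unit mass evenly over $B_R(f(x))$, and let $\mu(y)\geq1/V_R$ be the total mass received by $y$. Then $\mu-f_*[X]=\partial b$, where $b(z,y)=|f^{-1}(z)|/|B_R(z)|$ for $y\in B_R(z)$ and $b(z,y)=0$ otherwise. So $\mu-1$ is balanced. Apply Lemma 2 to the pairs $(\mu,1)$ and $(1,\mu)$, with a common $s$, and put $t=R+s$. For finite $A\subset X$ and $S\subset Y$ we get
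$$|A|\leq\mu(N_R(f(A)))\leq|N_t(f(A))|,\qquad |S|\leq\mu(N_s(S))\leq|f^{-1}(N_t(S))|.$$
These are Hall's conditions on the two sides of the locally finite relation $d(f(x),y)\leq t$.

We finish as in [W]. The Marriage Theorem extends by compactness to infinite families of finite sets, so there are injections $u:X\to Y$ and $v:Y\to X$ respecting this relation. The Schroeder-Bernstein construction gives a bijection $h$ such that each $x$ satisfies $h(x)=u(x)$ or $v(h(x))=x$. In both cases $d(f(x),h(x))\leq t$. $\Box$

\bigskip
{\bf 4. Undistorted Trees}

Theorem 3 needs some hypothesis beyond non-amenability. Give the $4$-valent tree the metric $d=\log(1+d_T)$, where $d_T$ is the path metric. This space is uniformly discrete, of bounded geometry, and non-amenable. A path of $n$ steps of length at most $r$ has its ends within $\log(1+ne^r)$ of each other. So the space does not even contain a bilipschitz copy of $\mathbb N$.

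The growth hypothesis of Theorem 3 holds whenever there is a $\rho$ such that points within distance $n$ are joined by $n$ steps of length at most $\rho$, since one can then take $D=V_\rho$. This covers finitely generated groups, and nets of bounded geometry in geodesic spaces.

Benjamini and Schramm [BS] found a single bilipschitz embedded binary tree in any non-amenable graph of bounded degree. To get a partition we thin out a forest of large valence at random. Kun [K] used the Local Lemma in a similar way to remove short cycles. We need the following form of it [EL], [AS, Lemma 5.1.1].

{\bf Local Lemma} {\em Consider finitely many events $E_P$, each determined by a specified finite subset of a family of independent random variables. Write $Q\sim P$ if $Q\neq P$ and their subsets meet. If there are $w_P\in[0,1)$ with $\Pr(E_P)\leq w_P\prod_{Q\sim P}(1-w_Q)$ for all $P$, then with positive probability no $E_P$ occurs.}

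{\bf Proof of Theorem 3.} Choose an integer $m>2$ so large that
$$\sigma=8D\sum_{j\geq1}\big(2D\sqrt{5/m}\big)^j\leq\tfrac12.$$
Theorem 1 gives a $(5m+1)$-valent forest $T$ on $X$ with edges of length at most some $r$. Root each of its trees. At each vertex, fix five disjoint {\em bundles} of $m$ edges leading to its children. Select one edge from every bundle, uniformly and independently, and let $H$ be the resulting spanning forest. Each vertex has five children in $H$, and no two vertices share a child. By Theorem A, $H$ contains a $4$-valent spanning forest $F$.

Call a path in $T$ of length $n\geq2$ {\em bad} if its ends are within distance $n$ in $X$. If $H$ contains no bad path, then any two points $x,y$ at distance $n$ in $F$ satisfy
$$\min(\epsilon,1)\,n\leq d(x,y)\leq rn,$$
which proves the theorem. The space of selections is compact, so it is enough to avoid any given finite set of bad paths.

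We count the bad paths of length $n$ through an edge $e$. One end of such a path is at most $(n-1)/2$ steps beyond $e$. There are at most
$$2\sum_{0\leq i\leq(n-1)/2}(5m)^i\leq4(5m)^{(n-1)/2}$$
choices for that end, and then at most $D^n$ for the other. The two ends determine the path. Give a bad path $P$ of length $n$ the weight $w_P=(2/m)^n$. The total weight of the bad paths which use a given bundle is at most
$$\sum_{n\geq2}m\cdot4(5m)^{(n-1)/2}D^n(2/m)^n=\sigma\leq\tfrac12.$$
So the product of $1-w_Q$ over these paths $Q$ is at least $\frac12$. The event $P\subset H$ depends only on the bundles used by $P$, of which there are at most $n$. It is impossible unless the edges of $P$ lie in $n$ different bundles. Therefore
$$\Pr(P\subset H)\leq m^{-n}=w_P2^{-n}\leq w_P\prod_{Q\sim P}(1-w_Q),$$
and the Local Lemma applies. $\Box$

\bigskip
{\bf References}

\noindent
$[AS]$ N. Alon and J. Spencer, {\em The Probabilistic Method}, Wiley.\\
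$[BS]$ I. Benjamini and O. Schramm, {\em Every graph with a positive Cheeger constant contains a tree with a positive Cheeger constant}, Geom. Funct. Anal. 7 (1997).\\
$[BW]$ J. Block and S. Weinberger, {\em Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. 5 (1992).\\
$[EL]$ P. Erd\H{o}s and L. Lov\'asz, {\em Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland (1975).\\
$[H]$ P. Hall, {\em On representatives of subsets}, J. London Math. Soc. 10 (1935).\\
$[K]$ G. Kun, {\em Expanders have a spanning Lipschitz subgraph with large girth}, arXiv:1303.4982 (2013).\\
$[L]$ M. Laczkovich, {\em Uniformly spread discrete sets in $\mathbb R^d$}, J. London Math. Soc. 46 (1992).\\
$[M]$ J. Moser, {\em On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).\\
$[MU]$ A. Marks and S. Unger, {\em Baire measurable paradoxical decompositions via matchings}, Adv. Math. 289 (2016).\\
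$[O]$ A. Olshanskii, {\em On the question of the existence of an invariant mean on a group}, Uspekhi Mat. Nauk 35 (1980).\\
$[S]$ F. M. Schneider, {\em About von Neumann's problem for locally compact groups}, arXiv:1702.07955.\\
$[ST]$ M. Sodin and B. Tsirelson, {\em Uniformly spread measures and vector fields}, arXiv:0801.2505.\\
$[W]$ K. Whyte, {\em Amenability, bilipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999); preprint arXiv:math/9704202.

\end{document}
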